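\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the asymptotic expansion of eigenpolynomials\\
for non--degenerate exactly solvable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let
$$\LL=\sum_{k=0}^{M}\rho_k(z)\frac{d^k}{dz^k},\qquad M\geq 2,$$
where each $\rho_k$ is a complex polynomial of degree at most $k$ and $\rho_M$
is monic of degree $M$. The zeros of the eigenpolynomials of $\LL$ have a limit
distribution $\mu$, and Borrego-Morell obtained a complete asymptotic expansion
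of these polynomials off the support of $\mu$. We give a short proof of his
theorem in which the only estimate applied to the differential equation is
Cauchy's inequality. It needs no fundamental system of WKB solutions, no Riccati
equation and no existence theorem for singularly perturbed systems.
\end{abstract}

\section{Introduction}

Fix an integer $M\geq2$ and write $D=d/dz$. We study the operator
\begin{equation}\label{oper}
\LL=\sum_{k=0}^{M}\rho_k(z)D^k,\qquad
\rho_k(z)=\sum_{j=0}^{k}\rho_{k,j}z^j,\qquad \rho_{M,M}=1,
\end{equation}
with complex coefficients. Such operators are called \emph{non--degenerate
exactly solvable}. For all large $n$, $\LL$ has exactly one monic eigenpolynomial
$Q_n$ of degree $n$. Comparison of leading coefficients gives its eigenvalue,
\begin{equation}\label{lambda}
\lambda_n=\sum_{k=0}^{M}\rho_{k,k}\,n(n-1)\cdots(n-k+1).
\end{equation}

Let $\mu_n$ be the probability measure which gives mass $1/n$ to each zero of
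$Q_n$, counted with multiplicity. M\'asson and Shapiro \cite{MS} made a series of
conjectures about $Q_n$ and $\mu_n$ for the operators $v\mapsto(Pv)^{(M)}$.
Bergkvist and Rullg{\aa}rd \cite{BR} proved, for every operator \eqref{oper},
that $\mu_n$ converges weakly to a measure $\mu$ supported on a tree. Borcea,
B{\o}gvad and Shapiro \cite{BBS} treated the related problem for homogenized
spectral pencils by solving a Riccati equation near $\infty$.

Weak convergence gives little information on the values of $Q_n$. For instance,
it allows $o(n)$ zeros to stay away from $\supp\mu$. The complete asymptotic
expansion of $Q_n$ in $\CC\setminus\supp\mu$ is due to Borrego-Morell \cite{BM},
whose proof is the only one known to us. He reduces a generalized Riccati
equation to a nonlinear first order system and obtains $M$ local WKB solutions
from a theorem of Sibuya \cite[Th.~XII-1-2]{HS}. He then shows, by estimating
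Wronskians, that one of these solutions dominates in $Q_n$. Finally he glues the
local expansions and normalizes them at $\infty$ order by order. The Borel
summability of the WKB solutions is studied in \cite{BMS}.

Our purpose is to prove the same theorem directly. We divide $Q_n$ by the leading
term of the expansion and estimate the quotient from the linear equation that it
satisfies. No other solution of the equation is ever considered.

The tools are classical. The conjugation in Lemma~\ref{equation} and the
recursion \eqref{rec} are the usual formal WKB computation, cf.\
\cite[Ch.~10]{Olver}. Lemma~\ref{growth} is a form of the principle of descent,
cf.\ \cite[Ch.~I]{ST}. The device of iterating Cauchy's inequality about $n$
times, on domains which differ by about $1/n$, is borrowed from averaging theory,
see Neishtadt \cite{Nei}. What we add is the observation that the exponential
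gain of this iteration absorbs the factor $e^{o(n)}$ which weak convergence
leaves uncontrolled.

\subsection{Notation and statement of the result}

We write $\HH(U)$ for the space of holomorphic functions in $U$, and we set
$\Omega=\CC\setminus\supp\mu$. Let $w\in\HH(\Omega)$ be the branch of
$\rho_M^{-1/M}$ with $zw(z)\to1$ as $z\to\infty$ (it exists by Theorem~\ref{BR}
below). Put
\begin{equation}\label{ab}
a=\frac{M-1}{2}-\frac{\rho_{M-1,M-1}}{M},\qquad
b(z)=\frac{(M-1)\rho_M'(z)}{2M\rho_M(z)}-\frac{\rho_{M-1}(z)}{M\rho_M(z)},
\end{equation}
so that $b(z)=a/z+O(z^{-2})$ at $\infty$.

As in \cite{BM}, cut $\Omega$ along a Jordan arc $\tau$ which comes from
$-\infty$ along the real axis and ends at a point $\omega\in\supp\mu$. Let
$\Phi_0$ and $\Phi_1$ be the primitives of $w$ and $b$ in $\Omega\setminus\tau$
for which $\Phi_0(z)-\ln z\to0$ and $\Phi_1(z)-a\ln z\to0$ as $z\to\infty$.
Define
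$$E_n=\exp\left(n\Phi_0-a\Phi_0+\Phi_1\right).$$
By Lemma~\ref{leading}, $E_n$ continues holomorphically to all of $\Omega$.

\begin{theorem}[{\cite[Th.~1]{BM}}]\label{Main}
For every operator \eqref{oper} there exist $C_1,C_2,\ldots\in\HH(\Omega)$ such
that, for each $p\geq1$,
$$Q_n(z)=e^{n\Phi_0(z)-a\Phi_0(z)+\Phi_1(z)}
\left(1+\sum_{k=1}^{p-1}\frac{C_k(z)}{n^k}+O\left(\frac1{n^{p}}\right)\right),
\qquad n\to\infty,$$
uniformly on every compact subset of $\Omega$.
\end{theorem}

\subsection{Overview of the proof and structure of the paper}

We quote a single result, the one which defines $\mu$ and hence $\Omega$. All of
its parts are used in \cite{BM} as well.

\begin{theorem}[{\cite[Ths.~1--4 and Lem.~9]{BR}}]\label{BR}
For all large $n$, the operator \eqref{oper} has a unique monic eigenpolynomial
$Q_n$ of degree $n$. Moreover,
\begin{itemize}
\item[i)] the zeros of the $Q_n$ lie in a fixed compact set, and $\mu_n$
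converges weakly to a probability measure $\mu$;
\item[ii)] $\left(\int(z-t)^{-1}d\mu(t)\right)^M=1/\rho_M(z)$ for almost every
$z\in\CC$;
\item[iii)] $\supp\mu$ and its complement are connected.
\end{itemize}
\end{theorem}

The integral in ii) is holomorphic in $\Omega$ and behaves like $1/z$ at
$\infty$. Therefore
\begin{equation}\label{cauchy}
w(z)=\int\frac{d\mu(t)}{z-t},\qquad \rho_M(z)w(z)^M=1,\qquad z\in\Omega.
\end{equation}
In particular, neither $w$ nor $\rho_M$ vanishes in $\Omega$.

Our unknown is the quotient
$$F_n=Q_n/E_n.$$
In Section~\ref{sec2} we show that $|F_n|\leq e^{o(n)}$ on compact sets, and that
$F_n'=\sum_{j=1}^{M-1}n^{-j}B_jF_n$ for fixed differential operators $B_j$ of
order at most $j+1$. The right--hand side looks small, but it contains higher
derivatives of $F_n$. In Section~\ref{sec3} we bound these by Cauchy's
inequality on disks of radius $\kappa/n$, where $\kappa$ is a large constant.
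This shows that the maximum of $|F_n'|$ on a compact set is at most $O(1/n)$
plus half its maximum on the $\kappa/n$--neighborhood of that set. Iteration
gives $F_n=1+O(1/n)$, and each further substitution into the equation yields one
more term of the expansion. Section~\ref{sec4} contains two applications.

\section{The normalized eigenpolynomials and their equation}\label{sec2}

\begin{lemma}\label{leading}
The functions $\varphi=e^{\Phi_0}$ and $h=e^{\Phi_1-a\Phi_0}$ continue to
holomorphic functions without zeros in $\Omega$. Moreover,
\begin{itemize}
\item[a)] $\varphi(z)/z$ and $h(z)$ are holomorphic at $\infty$, with value $1$;
\item[b)] $\ln|\varphi(z)|=\int\ln|z-t|\,d\mu(t)$ for $z\in\Omega$.
\end{itemize}
Consequently $E_n=h\varphi^n$, $F_n\in\HH(\Omega\cup\{\infty\})$ and
$F_n(\infty)=1$.
\end{lemma}

\begin{proof}
By iii) of Theorem~\ref{BR}, $\Omega\cup\{\infty\}$ is a simply connected domain
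of the sphere. The functions $w(z)-1/(z-\omega)$ and $b(z)-aw(z)$ are holomorphic
in $\Omega$ and $O(z^{-2})$ at $\infty$. Hence they have primitives
$U,V\in\HH(\Omega\cup\{\infty\})$ which vanish at $\infty$. Comparing logarithmic
derivatives and behavior at $\infty$, we find $\varphi=(z-\omega)e^{U}$ and
$h=e^{V}$. This gives the continuation and a). By \eqref{cauchy}, the two sides
of b) have the same gradient in the connected set $\Omega$. Their difference
tends to $0$ at $\infty$, so they are equal.
\end{proof}

\begin{lemma}\label{growth}
Let $K\subset\Omega$ be compact and $\varepsilon>0$. Then
$|F_n|\leq e^{\varepsilon n}$ on $K$ for all large $n$.
\end{lemma}

\begin{proof}
Put $r=\dist(K,\supp\mu)$ and $u_n(z)=\int\ln\max(|z-t|,r)\,d\mu_n(t)$, so that
$|Q_n|\leq e^{nu_n}$. The integrand is continuous in $t$. By i) of
Theorem~\ref{BR} and b) of Lemma~\ref{leading}, for $z\in K$,
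$$u_n(z)\longrightarrow\int\ln\max(|z-t|,r)\,d\mu(t)=\ln|\varphi(z)|.$$
Every $u_n$ is Lipschitz with constant $1/r$, so the convergence is uniform on
$K$. It remains to note that $|F_n|\leq|h|^{-1}e^{n(u_n-\ln|\varphi|)}$.
\end{proof}

\begin{lemma}\label{equation}
There are linear differential operators $B_1,\ldots,B_{M-1}$, independent of $n$
and with coefficients in $\HH(\Omega)$, such that $B_j$ has order at most $j+1$
and
\begin{equation}\label{eq}
F_n'=\sum_{j=1}^{M-1}n^{-j}B_jF_n\quad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=D+b-aw$. Since $E_n'/E_n=nw+b-aw$, we have $D(E_nf)=E_n(nw+X)f$ for every
$f\in\HH(\Omega)$. Thus $\LL Q_n=\lambda_nQ_n$ says that $F_n$ is annihilated by
\begin{equation}\label{Pj}
\sum_{k=0}^{M}\rho_k\,(nw+X)^k-\lambda_n=\sum_{j=0}^{M}n^{M-j}P_j,
\end{equation}
where the operators $P_j$ are defined by collecting powers of $n$. A term of
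$(nw+X)^k$ which carries $n^{M-j}$ contains $k-M+j\leq j$ factors $X$. Hence
$P_j$ has order at most $j$.

By \eqref{lambda} and \eqref{ab}, $\lambda_n=n^M-Ma\,n^{M-1}+\cdots$. So
$P_0=\rho_Mw^M-1=0$, and
\begin{align*}
P_1&=\rho_M\sum_{i=0}^{M-1}w^{M-1-i}Xw^{i}+\rho_{M-1}w^{M-1}+Ma\\
&=\frac Mw\left(X+\frac{M-1}{2}\,\frac{w'}{w}
+\frac{\rho_{M-1}}{M\rho_M}+aw\right)=\frac Mw\,D.
\end{align*}
Here we used the operator identity $Xw^i=w^i(X+iw'/w)$ and $\rho_Mw^M=1$, and
then $w'/w=-\rho_M'/(M\rho_M)$ and the definition of $b$. Therefore \eqref{eq}
holds with $B_j=-\frac wM P_{j+1}$.
\end{proof}

\section{Asymptotic expansion}\label{sec3}

Fix a circle $\Gamma=\{|z|=R\}$ with $\supp\mu\subset\{|z|<R\}$, and let
$\langle f\rangle$ denote the mean value of $f$ on $\Gamma$. By
Lemma~\ref{leading} and the mean value property at $\infty$,
\begin{equation}\label{mean}
\langle F_n\rangle=F_n(\infty)=1.
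\end{equation}

\begin{lemma}\label{sets}
Every compact subset of $\Omega$ is contained in a compact set $K\subset\Omega$
with the following property. There are $\delta\in(0,1]$ and $\ell>0$ such that,
for $0\leq t\leq\delta$, the set $K_t=\{z:\dist(z,K)\leq t\}$ lies in $\Omega$ and
\begin{equation}\label{poinc}
\|f-\langle f\rangle\|_t\leq\ell\,\|f'\|_t,\qquad f\in\HH(\Omega),
\end{equation}
where $\|\cdot\|_t$ is the maximum norm on $K_t$.
\end{lemma}

\begin{proof}
As $\Omega$ is a domain, the given set and $\Gamma$ are contained in a connected
union $K$ of finitely many closed disks in $\Omega$. Choose $\delta\in(0,1]$ with
$K_\delta\subset\Omega$. The set $K_t$ is the union of the same disks with their
radii increased by $t$. So any two points of $K_t$ are joined in $K_t$ by a
polygonal path having at most one side in each disk. Its length is at most the
sum $\ell$ of the diameters of the disks of $K_\delta$. Thus
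$|f(z)-f(\zeta)|\leq\ell\|f'\|_t$ for $z\in K_t$ and $\zeta\in\Gamma$, and we
average over $\zeta$.
\end{proof}

\begin{proposition}\label{first}
$F_n=1+O(1/n)$ uniformly on compact subsets of $\Omega$.
\end{proposition}

\begin{proof}
Take $K,\delta,\ell$ as in Lemma~\ref{sets}, and put $m_n(t)=\|F_n'\|_t$. Let
$0\leq t<t+d\leq\delta$, so that $d\leq1$, and let $1\leq j\leq M-1$. By
\eqref{mean} and \eqref{poinc},
$$\|F_n\|_t\leq1+\ell\,m_n(t)\leq1+\ell\,d^{-j}m_n(t+d).$$
Cauchy's inequality for $F_n'$, on disks of radius $d$ centered in $K_t$, gives
$$\|F_n^{(i)}\|_t\leq(i-1)!\,d^{1-i}m_n(t+d)\leq M!\,d^{-j}m_n(t+d),
\qquad 1\leq i\leq j+1.$$
The coefficients of the $B_j$ are bounded on $K_\delta$. Hence \eqref{eq} yields
a constant $A\geq1$, independent of $n$, $t$ and $d$, such that
$$m_n(t)\leq A\sum_{j=1}^{M-1}
\left(\frac1{n^{j}}+\frac{m_n(t+d)}{(nd)^{j}}\right).$$
Put $\kappa=2MA$ and choose $d=\kappa/n$. Then
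\begin{equation}\label{half}
m_n(t)\leq\frac{\kappa}{2n}+\frac12\,m_n\left(t+\frac\kappa n\right),
\qquad 0\leq t\leq\delta-\frac\kappa n.
\end{equation}
We apply \eqref{half} $N=\lfloor\delta n/\kappa\rfloor$ times, starting from
$t=0$. Since $m_n$ is nondecreasing, we get
$$m_n(0)\leq\frac\kappa n+2^{-N}m_n(\delta).$$
Fix $0<\varepsilon<\delta\ln2/\kappa$. By Lemma~\ref{growth}, applied to a
compact neighborhood of $K_\delta$ in $\Omega$, and by Cauchy's inequality,
$m_n(\delta)=O(e^{\varepsilon n})$. So $2^{-N}m_n(\delta)$ decays exponentially,
and $m_n(0)=O(1/n)$. By \eqref{mean} and \eqref{poinc}, $\|F_n-1\|_0=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
All estimates below are uniform on compact subsets of $\Omega$. Put $C_0=1$. We
show by induction on $p\geq1$ that there are $C_1,\ldots,C_{p-1}\in\HH(\Omega)$
with
\begin{equation}\label{rec}
C_k'=G_k:=\sum_{j=1}^{\min(k,M-1)}B_jC_{k-j},\qquad \langle C_k\rangle=0,
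\end{equation}
for $1\leq k\leq p-1$, and such that
$$R_{n,p}:=F_n-\sum_{k=0}^{p-1}n^{-k}C_k=O(n^{-p}).$$
The case $p=1$ is Proposition~\ref{first}.

Assume the statement for $p$. Then $G_p$ is already defined, and
$B_jR_{n,p}=O(n^{-p})$ by Cauchy's inequality. Substitution into \eqref{eq} gives
$F_n'=\sum_{k=1}^{p}n^{-k}G_k+O(n^{-p-1})$, that is,
\begin{equation}\label{step}
R_{n,p}'=n^{-p}G_p+O(n^{-p-1}).
\end{equation}
So $G_p$ is the locally uniform limit of the derivatives $(n^pR_{n,p})'$, and its
integral over every closed path in $\Omega$ vanishes. Let $C_p\in\HH(\Omega)$ be
its primitive with $\langle C_p\rangle=0$. The function
$R_{n,p+1}=R_{n,p}-n^{-p}C_p$ has mean value $0$ by \eqref{mean} and \eqref{rec},
and its derivative is $O(n^{-p-1})$ by \eqref{step}. Lemma~\ref{sets} now gives
$R_{n,p+1}=O(n^{-p-1})$, which completes the induction. Since $Q_n=E_nF_n$, the
theorem follows.
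\end{proof}

\begin{remark}\label{infty}
The expansion is also uniform near $\infty$. Indeed, $n^pR_{n,p}\to C_p$
uniformly on $\Gamma$. By the maximum principle and induction on $p$, each $C_p$
is holomorphic at $\infty$ and $R_{n,p}=O(n^{-p})$ uniformly for $|z|\geq R$.
The condition $\langle C_p\rangle=0$ then means $C_p(\infty)=0$. In particular,
any neighborhood of $\supp\mu$ contains all zeros of $Q_n$ for large $n$.
\end{remark}

\section{Applications}\label{sec4}

\subsection{The conjecture of M\'asson and Shapiro}

Let $P$ be monic of degree $M$ and $\LL v=(Pv)^{(M)}$. Then $\rho_M=P$ and
$\rho_{M-1}=MP'$, so $a=-\frac{M+1}{2}$ and $b=\frac{M+1}{2}\,w'/w$. It follows
that $h=(w\varphi)^{(M+1)/2}$, with the branch equal to $1$ at $\infty$.
Proposition~\ref{first} alone now gives
$$\frac{Q_n(z)}{e^{n\Phi_0(z)}}=
\left(\frac{e^{\Phi_0(z)}}{\sqrt[M]{P(z)}}\right)^{\frac{M+1}{2}}
\left(1+O\left(\frac1n\right)\right)$$
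on compact subsets of $\Omega$. This is Conjecture~11 of \cite{MS}, in the form
established in \cite{BM}.

\subsection{The first correction for a second order operator}

The recursion \eqref{rec} computes the coefficients one at a time. For the
Legendre operator $\LL=(z^2-1)D^2+2zD$ we have $\supp\mu=[-1,1]$ and
$$w=\frac1{\sqrt{z^2-1}},\qquad \varphi=\frac{z+\sqrt{z^2-1}}2,\qquad
h=(w\varphi)^{1/2}.$$
By \eqref{Pj}, $P_2C_0=h^{-1}\LL h=w^2/4$. Hence $C_1'=B_1C_0=-w^3/8$, and
Remark~\ref{infty} gives
$$C_1(z)=\frac18\left(\frac{z}{\sqrt{z^2-1}}-1\right).$$

\section{Concluding Remarks}

Section~\ref{sec3} uses only three properties of $F_n$: the equation \eqref{eq},
the normalization \eqref{mean} and the bound of Lemma~\ref{growth}. The last of
these is what excludes the other $M-1$ WKB solutions, and it replaces the
comparison of Wronskians in \cite{BM}. The roots of the characteristic equation
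$\rho_M\zeta^M=1$ enter only through the fact that $w$ is a simple one, which
allows us to divide by the coefficient of $D$ in $P_1$. This suggests the
following question.

\begin{problem}
Can the same argument give complete expansions for the eigenpolynomials of the
homogenized pencils of \cite{BBS}, off the supports of their limit measures?
\end{problem}

\end{document}
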